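\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\title{Superpolynomially Many Optimal Partial Matchings\\ under Translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pattern of $m$ points in the plane is translated and then matched injectively into a set of $n$ points, so as to minimize the sum of squared distances. The translations split into convex regions, each served by a single optimal matching. Rote showed in 2010 that a line meets at most $m(n-m)+1$ of these regions, and asked whether their total number is polynomial. We prove that it is not: for $n=2m$ there can be $n^{\Omega(\log\log n)}$ regions, even for points in general position. The previous lower bound was of order $n^4$. The proof uses the fact that a small perturbation of a linear program is felt only by its degenerate constraints. We construct transport problems with many degenerate parameter values, near each of which a given problem reappears at a smaller scale, and we iterate this construction.
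\end{abstract}

\noindent\textbf{\textit{Keywords}} Degeneracy, Optimal transport, Parametric linear programming, Partial matching

\noindent\textbf{\textit{MSC 2020 subject classification}} Primary: 52C45, 90C31. Secondary: 68U05, 90C08

\section{Introduction}

Locating a small pattern in a large point cloud is a basic task in shape comparison and image registration. Let $A$ and $B$ consist of $n$ and $m\le n$ points in $\R^2$. A \emph{matching} is an injective map $\mu\colon B\to A$. For a translation $t\in\R^2$, the \emph{partial least-squares matching problem} is
\begin{equation}\label{eq:P}\tag{$\mathrm{P}_t$}
\min_{\mu}\ \frac12\sum_{b\in B}\|b+t-\mu(b)\|^2 .
\end{equation}
This is a discrete optimal transport problem with unequal masses. Apart from the common term $m\|t\|^2/2$, the cost of each matching is affine in $t$. The lower envelope of these affine functions divides the plane into convex regions, which form the \emph{partial matching Voronoi diagram}. We write $\Reg(A,B)$ for the number of its two-dimensional regions. The best translation can be found by visiting all regions and solving a convex quadratic problem in each, so $\Reg(A,B)$ governs the running time of this approach.

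For $m=n$ the optimal matchings do not depend on $t$, and for $m=1$ one obtains the ordinary Voronoi diagram. The intermediate range is much harder. \citet{rote} proved that along any line $m(n-m)+1$ matchings suffice, and raised the question whether $\Reg(A,B)$ is polynomial in $m$ and $n$. The question was taken up by \citet{henze} and \citet{benavraham}. Their work gives examples with $\Omega(m^2(n-m)^2)$ regions, the upper bound $O(n^2m^{3.5}(e\ln m+e)^m)$, and a polynomial algorithm for a locally optimal translation. \citet{agarwal} construct approximate diagrams of polynomial size. To our knowledge, no larger lower bound for the exact diagram has appeared.

Superpolynomial examples are known for other parametric problems. Shortest paths can have $n^{\Omega(\log n)}$ breakpoints \citep{carstensen,mulmuley}, even in planar graphs \citep{gajjar}, and so can assignment problems \citep{hrubes}. These examples use a single parameter that acts on individual edges, and Rote's theorem shows that they cannot be reproduced by translations. Geometric structure also restricts the optimal matchings under planar rotations, see \citet{bhattacharjee}.

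In this paper we answer Rote's question in the negative. Our main result, Theorem~\ref{thm:main}, gives planar point sets with $n=2m$ and
\begin{equation}\label{eq:intro}
\Reg(A,B)\ \ge\ n^{\Omega(\log\log n)} .
\end{equation}

The problem is related to the treatment of degenerate linear programs by \citet{klatt}. After a shift of variables, the dual of \eqref{eq:P} reads
\begin{equation}\label{eq:D}\tag{$\mathrm{D}_t$}
\max_{\alpha\in\R^B,\ \beta\in\R_+^A}\ \sum_{b}\alpha(b)-\sum_a\beta(a)
\quad\text{s.t.}\quad
\alpha(b)-\beta(a)\le \tfrac12\|b-a\|^2-\ip{t}{a}.
\end{equation}
Thus $t$ perturbs the right-hand side of a linear program, and the diagram arises from a planar section of the basis decomposition of \citet{walkup}. \citet{klatt} derive limit laws from the following observation. Under a small perturbation of the right-hand side, all strict inequalities persist, and the degenerate constraints alone decide which basis becomes optimal. Our construction has a similar feature. We design a program with many degenerate parameter values $\tau$, such that at $\tau+\varepsilon t$ its degenerate constraints reproduce a prescribed program at $t$. This multiplies the number of optimal solutions, and it can be repeated on a hierarchy of scales.

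The difficulty is to multiply the number of solutions much faster than the size. Our building block is a flow problem on a rectangular grid, which we call a \emph{relay}. Suppose that a relay has $D$ rows, flows of size $D$, few columns and $N$ states. Attaching a further relay to each of its terminals gives $D^2$ rows and $N^2$ states, but the flows still have size $D$. This leaves room for a uniform flow through all rows, which multiplies the number of states by nearly $D$ and keeps rows and flows of order $D^2$. Each round therefore raises the exponent $\log N/\log D$ by nearly $1/2$, which leads to \eqref{eq:intro}.

The paper is organized as follows. Section~\ref{sec:prelim} collects two facts on optimal matchings and defines relays. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:discussion} discusses which features of the construction are necessary. All proofs are self-contained.

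\section{Preliminaries and Assumptions}\label{sec:prelim}

Throughout, $\log$ is the logarithm to base two and $[Q]=\{1,\dots,Q\}$. The \emph{height} of a point in $\R^2$ is its second coordinate. We allow $A$ and $B$ to contain repeated points, which count as different elements. Repetitions are removed at the end by a perturbation.

\medskip\noindent
\textbf{Matchings and duality.} The number $\Reg(A,B)$ equals the least size of a family of matchings that contains an optimal one for every $t$. We call a finite family of translations \emph{separated} for $(A,B)$ if no matching is optimal for two of its members.

\begin{lem}\label{lem:separated}
If $N$ translations are separated for $(A,B)$, then $\Reg(A',B')\ge N$ for all $(A',B')$ in a neighborhood of $(A,B)$.
\end{lem}

\begin{proof}
That a given matching is not optimal at a given translation is a strict inequality between continuous functions of the points. Finitely many such inequalities persist under small perturbations. Hence the translations stay separated, and they require $N$ different matchings.
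\end{proof}

Optimality will be certified by the following form of complementary slackness.

\begin{lem}\label{lem:slack}
Let $t\in\R^2$ and $\beta\colon A\to[0,\infty)$, and put $c(b,a)=\frac12\|b+t-a\|^2+\beta(a)$. Suppose that a matching $\mu$ uses every $a$ with $\beta(a)>0$ and sends every $b\in B$ to a minimizer of $c(b,\cdot)$. Then $\mu$ is optimal for \eqref{eq:P}, and every optimal matching sends every $b$ to a minimizer of $c(b,\cdot)$.
\end{lem}

\begin{proof}
The cost of any matching $\nu$ equals
\[
\sum_{b\in B}c(b,\nu(b))-\sum_{a\in\nu(B)}\beta(a)\ \ge\ \sum_{b\in B}\min_{a\in A}c(b,a)-\sum_{a\in A}\beta(a).
\]
Equality holds for $\mu$, and it forces each $\nu(b)$ to be a minimizer.
\end{proof}

\noindent
\textbf{Flows on grids.} The grid with $P$ columns and $Q$ rows has vertex set $[P]\times[Q]$. Its edges $e=(e^-,e^+)$ join neighbors and are directed to the right or upwards. The lower left corner $o=(1,1)$ is the \emph{entry}, and $v_q=(P,q)$ is the right end of row $q$. A \emph{flow} is an integer-valued function $f$ on the edges, and a \emph{potential} is a real function $\pi$ on the vertices. Net inflow and \emph{tension} are defined by
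\[
\partial f(v)=\sum_{e^+=v}f(e)-\sum_{e^-=v}f(e),\qquad d\pi(e)=\pi(e^+)-\pi(e^-).
\]
We write $\one_v$ for the indicator function of a vertex $v$.

\medskip\noindent
\textbf{Relays.} We do not specify edge costs. We list the intended primal and dual solutions, and require flow and tension to increase together on each edge. Suitable convex costs then exist, as in the monotone networks of \citet{minty}. A \emph{schedule} is a family $(t_s)_{s\in\Sigma}$ in $\R^2$, indexed by a finite set $\Sigma$ of \emph{states}.

\begin{defn}\label{def:relay}
A \emph{relay for $a\in\R^2$ over the schedule $(t_s)_{s\in\Sigma}$} consists of the following data.
\begin{itemize}
\item A grid and a set $I$ of its rows with $1\notin I$, called \emph{terminals}. One terminal $q^*$ is the \emph{output}, and the others are \emph{controls}.
\item \emph{Positions} $a_q\in\R^2$ for $q\in I$, whose heights increase strictly with $q$, and with $a_{q^*}=a$.
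\item For each $s\in\Sigma$ a potential $\pi^s$. It defines the \emph{gains} $g_q^s=\ip{t_s}{a_q}-\pi^s(v_q)$ for $q\in I$.
\item For each $s\in\Sigma$ and each \emph{input} $\sigma\in\{0,1\}$, a flow $f^{s,\sigma}$ and \emph{occupancies} $z_q^{s,\sigma}\in\{0,1\}$ for $q\in I$.
\end{itemize}
The data must satisfy five assumptions.
\begin{itemize}
\item[\textbf{(A1)}] The function $\partial f^{s,\sigma}+\sigma\one_o-\sum_{q\in I}z_q^{s,\sigma}\one_{v_q}$ does not depend on $(s,\sigma)$.
\item[\textbf{(A2)}] On every edge, $f^{s,\sigma}(e)>f^{s',\sigma'}(e)$ implies $d\pi^s(e)\ge d\pi^{s'}(e)$.
\item[\textbf{(A3)}] For all $s$ and $\sigma$ we have $\pi^s(o)=0$, $g^s_{q^*}=0$ and $z_{q^*}^{s,\sigma}=\sigma$.
\item[\textbf{(A4)}] For each control $q$, the occupancy $z_q^s=z_q^{s,\sigma}$ does not depend on $\sigma$, and $z_q^s>z_q^{s'}$ implies $g_q^s>g_q^{s'}$.
\item[\textbf{(A5)}] If $s\ne s'$, then $z_q^s\neq z_q^{s'}$ for some control $q$.
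\end{itemize}
For positive integers $P,Q,U$, the relay has \emph{type} $(P,Q,U)$ if it has exactly $P$ columns and at most $Q$ rows, and if any two of its flows differ by at most $U$ on each edge.
\end{defn}

Assumption (A2) holds automatically on an edge whose flow is constant or whose tension is constant. Assumption (A3) expresses degeneracy. In every state, one unit can pass from the entry to the output without any change of potential, although the price $\ip{t_s}{a}$ of the output varies with $s$. The controls, in contrast, obey strict inequalities.

\begin{exm}\label{exm:trivial}
Take a single state with $t=0$, one column and two rows. Let row $2$ be the output, with an arbitrary position $a$. Let the potential vanish, and let the flow on the only edge and the occupancy both equal $\sigma$. This is a relay for $a$ of type $(1,2,1)$.
\end{exm}

\section{Main Results}\label{sec:results}

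\subsection{The Number of Optimal Matchings}

\begin{thm}\label{thm:main}
Let $m<n$ be integers with $r=\min\{m,n-m\}\ge2$. There is a non-empty open set of configurations $(A,B)\in(\R^2)^n\times(\R^2)^m$ for which
\[
\Reg(A,B)\ \ge\ r^{(\log\log r-7)/9}.
\]
\end{thm}

As the set is open, the points may be taken distinct, rational and in general position. The dependence on $r$ is natural, since matchings with the same image have parallel cost functions and so $\Reg(A,B)\le\binom{n}{r}$. We have not optimized the constants. Placing the plane inside $\R^d$ gives the following.

\begin{cor}
For no fixed $d\ge2$ is the number of regions of the partial matching Voronoi diagram in $\R^d$ bounded by a polynomial in $m$ and $n$.
\end{cor}

\subsection{Relays with Many States}

Theorem~\ref{thm:main} follows from two statements. The first provides small relays with many states. For $k\ge0$ put
\begin{equation}\label{eq:DN}
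D_k=2^{\,2^{k+2}-2},\qquad N_k=2^{\,(2k-4)2^k+k+4}.
\end{equation}

\begin{thm}\label{thm:relay}
Let $k\ge0$, let $F\subset\R^2$ be a finite set of points of positive height, and let $\eta>0$. There is a schedule with $N_k$ states such that every $a\in F$ has a relay of type $(2^k,D_k,D_k)$ over this schedule, in which the height of every terminal position differs from that of $a$ by less than $\eta$.
\end{thm}

The common schedule and the bound on the heights are needed for the induction. Note that $\log N_k/\log D_k$ grows like $k/2$.

\subsection{Realization by Point Sets}

The second statement turns any relay into an instance of \eqref{eq:P}. The number of points does not depend on the positions of the terminals.

\begin{thm}\label{thm:realize}
Suppose that there is a relay of type $(P,Q,U)$ with $N\ge2$ states. Then there are families $A,B$ of points in $\R^2$ with $|B|\le|A|\le 3PQU$ that admit $N$ separated translations.
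\end{thm}

\section{Proofs for the Main Results}\label{sec:proofs}

\subsection{Preliminary Steps}

We introduce two operations on relays. In both, the old schedule becomes a small perturbation of each point of a new one.

\subsubsection{Composing Relays}

The first operation attaches a relay to every terminal of a given relay. The numbers of states multiply, while the flows do not grow.

\begin{lem}\label{lem:compose}
Let $\cR$ be a relay for $a$ over $(t_s)_{s\in\Sigma}$, with terminal positions $(a_q)_{q\in I}$. For each $q\in I$ let $\cR_q$ be a relay for $a_q$ over a common schedule $(\tau_\ell)_{\ell\in\Lambda}$. Suppose that all these relays have type $(P,Q,U)$, and that for $q<q'$ every terminal position of $\cR_q$ is strictly lower than every terminal position of $\cR_{q'}$. Then for all sufficiently small $\varepsilon>0$ there is a relay for $a$ of type $(2P,Q^2,U)$ over
\[
(\tau_\ell+\varepsilon t_s)_{(\ell,s)\in\Lambda\times\Sigma},
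\]
whose terminal positions are those of the relays $\cR_q$.
\end{lem}

\begin{proof}
Write $\pi,f,z,g$ for the data of $\cR$. Replace each row $q$ of $\cR$ by a \emph{band} of consecutive rows. The band has as many rows as $\cR_q$ if $q\in I$, and one row otherwise. Use $2P$ columns, forming a left and a right half. The new grid has at most $Q^2$ rows. Fix a state $(\ell,s)$ and an input $\sigma$.

The left half carries a stretched copy of $\cR$. All vertices of band $q$ in column $p\le P$ get the potential $\varepsilon\pi^s(p,q)$. The horizontal flows of row $q$ under $f^{s,\sigma}$ are placed on the lowest row of band $q$. The flow from $(p,q)$ to $(p,q+1)$ is placed on every edge of column $p$ between the lowest rows of bands $q$ and $q+1$.

For $q\in I$, the right half of band $q$ carries a copy of $\cR_q$ in state $\ell$ with input $\zeta=z_q^{s,\sigma}$. It keeps its flow, terminals, positions and occupancies, and the constant $\varepsilon\pi^s(v_q)$ is added to its potential. The \emph{joining edge}, which connects the two halves in the lowest row of the band, carries the flow $\zeta$. All other edges carry no flow, and all other vertices get potential zero.

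The new terminals have increasing heights by hypothesis, and any two flows differ by at most $U$ on each edge. We check the five assumptions.

In the left half, the joining edge of band $q$ removes the amount $z_q^{s,\sigma}$ that terminal $q$ removed in $\cR$. In the right half, it supplies the input of $\cR_q$. Hence (A1) follows from (A1) for $\cR$ and the $\cR_q$.

The joining edges have zero tension, because the entry of $\cR_q$ has potential zero. The vertical edges within a band of the left half have zero tension as well. Every other edge that can carry flow is of one of two kinds. Either it has the flow of an edge of $\cR$ and $\varepsilon$ times its tension, or it has the flow and tension of an edge of some $\cR_q$. This gives (A2).

Consider a terminal of $\cR_q$ with position $a'$ and gain $h^\ell$ in $\cR_q$. Its new gain is
\begin{equation}\label{eq:gain}
h^\ell+\varepsilon\bigl(\ip{t_s}{a'}-\pi^s(v_q)\bigr).
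\end{equation}
If it is the output of $\cR_q$, then $h^\ell=0$ and $a'=a_q$. Its gain is then $\varepsilon g_q^s$ and its occupancy is $z_q^{s,\sigma}$, so it inherits the properties of terminal $q$ of $\cR$. We declare the output of $\cR_{q^*}$ to be the new output. The new entry has potential $\varepsilon\pi^s(o)=0$, so (A3) holds, and (A4) holds for the outputs of the other $\cR_q$. If the terminal is a control of $\cR_q$, its occupancy depends on $\ell$ only. The finitely many strict inequalities in (A4) for $\cR_q$ then survive the perturbation \eqref{eq:gain} when $\varepsilon$ is small.

Finally, states with different $\ell$ are distinguished by a control of $\cR_{q^*}$. States with different $s$ are distinguished by the output of $\cR_q$ for some control $q$ of $\cR$. This is (A5).
\end{proof}

\subsubsection{Adding a Uniform Flow}

The second operation pushes a flow upwards through all columns. The number of rows it adds does not depend on the number of rows or terminals already present.

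\begin{lem}\label{lem:uniform}
Let $\cR$ be a relay for $a$ over $(t_s)_{s\in\Sigma}$ of type $(P,Q,U)$, whose terminal heights lie in an open interval $H\subset(0,\infty)$. Let $M\ge2$ be an integer. For every sufficiently large $S$, and then for every sufficiently small $\varepsilon>0$, there is a relay for $a$ of type $(P,\,Q+2MPU,\,MPU)$ over
\[
(ju+\varepsilon t_s)_{(j,s)\in\{0,\dots,M-1\}\times\Sigma},\qquad u=(1,S),
\]
whose terminal heights lie in $H$.
\end{lem}

\begin{proof}
We may assume that $\cR$ has exactly $Q$ rows. Its terminal heights are positive and strictly increasing. For large $S$, the numbers $\ip{u}{a_q}$, $q\in I$, are therefore positive and strictly increasing too. Choose
\[
0=\rho_0<\rho_1<\dots<\rho_Q<\rho_{Q+1}\qquad\text{with }\rho_q=\ip{u}{a_q}\text{ for }q\in I.
\]
Put $L=(M-1)PU$. Add a \emph{lower block} of $L+1$ rows below the grid and an \emph{upper block} of $L$ rows above it. This adds $2L+1\le2MPU$ rows. The old rows keep their numbers, and we refer to the two blocks as levels $0$ and $Q+1$.

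The old terminals keep their positions, roles and occupancies. Every new row except the lowest becomes a control. This gives $L$ lower and $L$ upper controls, each group numbered $1,\dots,L$. Since $H$ is open, we can give them heights in $H$ so that all terminal heights increase with the row. Since the first coordinate of $u$ is not zero, we can then choose the first coordinates of their positions $a'$ so that
\begin{equation}\label{eq:newpos}
\ip{u}{a'}=-1\ \text{ for lower controls},\qquad \ip{u}{a'}=\rho_{Q+1}+1\ \text{ for upper controls}.
\end{equation}

In state $(j,s)$ the potential is $0$ on the lower block, $j\rho_q+\varepsilon\pi^s(p,q)$ at the old vertex $(p,q)$, and $j\rho_{Q+1}$ on the upper block. For $i\le jPU$, the $i$-th lower control has occupancy $0$ and the $i$-th upper control has occupancy $1$. For $i>jPU$ these values are exchanged.

Let $\Gamma_0$ be the unit flow up the first column from the new entry to the old entry. For $i\in[L]$ let $\Gamma_i$ be the unit flow along the following path. It starts at the right end of the row of the $i$-th lower control, goes left to the column $p\equiv i \pmod P$, goes up to the row of the $i$-th upper control, and continues to the right end of that row. An edge traversed against its direction gets the value $-1$. With $f^{s,\sigma}$ extended by zero, the new flow is
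\[
f^{s,\sigma}+\sigma\Gamma_0+\sum_{i=1}^{jPU}\Gamma_i .
\]
The flow $\sigma\Gamma_0$ carries the input to the old entry. Each $\Gamma_i$ in the sum is balanced by the change of occupancy at its two ends. Hence (A1) holds.

For (A2) we distinguish three kinds of edges. Edges within a block have zero tension. Old horizontal edges keep their flow, and their tension is multiplied by $\varepsilon$. It remains to treat a vertical edge from level $q$ to level $q+1$, where $0\le q\le Q$. Exactly $jU$ of the paths $\Gamma_1,\dots,\Gamma_{jPU}$ use it, so its flow and tension have the form
\begin{equation}\label{eq:vertical}
jU+\varphi^{s,\sigma}\qquad\text{and}\qquad j(\rho_{q+1}-\rho_q)+\varepsilon\delta^s .
\end{equation}
For $1\le q<Q$, the numbers $\varphi^{s,\sigma}$ and $\delta^s$ are the old flow and tension. On the edge into the old entry, $\varphi^{s,\sigma}=\sigma$ and $\delta^s=0$. On the other edges with $q\in\{0,Q\}$, we have $\varphi^{s,\sigma}=0$. In every case $\varphi$ varies by at most $U$, and the pair $(\varphi,\delta)$ satisfies (A2).

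Now suppose that the flow in \eqref{eq:vertical} is larger for $(j,s,\sigma)$ than for $(j',s',\sigma')$. Then $j\ge j'$. If $j=j'$, the required inequality between the tensions follows from (A2) for $(\varphi,\delta)$. If $j>j'$, it holds for small $\varepsilon$ because $\rho_{q+1}>\rho_q$. This proves (A2).

An old terminal $q$ has the new gain
\[
\ip{ju+\varepsilon t_s}{a_q}-j\rho_q-\varepsilon\pi^s(v_q)=\varepsilon g_q^s .
\]
As the new entry has potential zero, (A3) holds, and so does (A4) for the old controls. By \eqref{eq:newpos}, a lower control has gain $-j+O(\varepsilon)$, and its occupancy is a non-increasing function of $j$. An upper control has gain $j+O(\varepsilon)$, and its occupancy is a non-decreasing function of $j$. Hence (A4) holds for the new controls when $\varepsilon$ is small. The new controls determine $j$ and the old ones determine $s$, which gives (A5).

The flow varies by at most $L+1$ on an edge within a block, and by at most $MU$ on any other edge. Both numbers are at most $MPU$.
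\end{proof}

\begin{exm}[Example~\ref{exm:trivial} continued]
For $M=2$, the lemma turns the relay of Example~\ref{exm:trivial} into a column of five vertices. From bottom to top these are the entry, a lower control, the old entry, the output and an upper control. In state $j\in\{0,1\}$ the potentials are $(0,0,j\rho_1,j\rho_2,j\rho_3)$. The four edges carry $(\sigma,\sigma+j,\sigma+j,j)$, and the three occupancies are $(1-j,\sigma,j)$. The extra unit moving between the controls raises the tension between entry and output by $\rho_2=\ip{u}{a}$. This exactly offsets the change in the price of the output.
\end{exm}

\subsection{Proofs for Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:relay}]
We use induction on $k$. Since $D_0=4$ and $N_0=1$, Example~\ref{exm:trivial} settles $k=0$. Assume the statement for $k$, and let $F$ and $\eta$ be given. We may assume that $\eta$ is smaller than all heights in $F$. Write $D=D_k$.

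Apply the induction hypothesis to $F$ and $\eta/2$. This gives a schedule and relays $\cR^a$ for $a\in F$. Let $F'$ be the finite set of all their terminal positions, whose heights are positive. Choose $\eta'\in(0,\eta/2)$ so that any two different heights in $F'$ differ by more than $2\eta'$. Apply the induction hypothesis again, to $F'$ and $\eta'$. This gives a second schedule and a relay over it for every point of $F'$.

By the choice of $\eta'$, Lemma~\ref{lem:compose} applies to each $\cR^a$. Since $F$ is finite, one value of $\varepsilon$ serves all $a\in F$. We obtain a common schedule with $N_k^2$ states and, for each $a\in F$, a relay of type $(2^{k+1},D^2,D)$. Its terminal heights lie in the open interval of radius $\eta$ around the height of $a$.

Next apply Lemma~\ref{lem:uniform} to each of these relays, with this interval as $H$ and with
\[
M=D/2^{k+1}=2^{\,2^{k+2}-k-3}\ge2 .
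\]
Again one value of $S$, and then one value of $\varepsilon$, serves all $a\in F$. Since $M\cdot2^{k+1}\cdot D=D^2$, the resulting relays have type $(2^{k+1},3D^2,D^2)$. As $D_{k+1}=4D^2$, they also have type $(2^{k+1},D_{k+1},D_{k+1})$. Their common schedule has $MN_k^2$ states, and by \eqref{eq:DN}
\[
\log(MN_k^2)=2^{k+2}-k-3+(2k-4)2^{k+1}+2k+8=(2k-2)2^{k+1}+k+5=\log N_{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
We may assume that the relay has exactly $Q$ rows. Fix the input $\sigma=0$ and drop it from the notation. The points of $A$ will sit at the vertices of a grid, and those of $B$ near the midpoints of its edges.

\smallskip\noindent
\textbf{Tokens.} For each terminal $q$ add a new vertex $w_q$ and a \emph{pendant edge} $(v_q,w_q)$. In state $s$, give this edge the flow $z_q^s$ and put $\pi^s(w_q)=\ip{t_s}{a_q}$. The tension of the pendant edge is then $g_q^s$. Denote the extended flow by $f^s$. By (A1), its net inflow at each grid vertex does not depend on $s$.

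For each edge $e$, pendant or not, let $\underline f(e)$ and $\overline f(e)$ be the minimum and maximum of $f^s(e)$ over $s$. Create a \emph{token} $(e,h)$ for every integer $h$ with $\underline f(e)<h\le\overline f(e)$. In state $s$ the token \emph{sits at} $e^+$ if $f^s(e)\ge h$, and at $e^-$ otherwise. The number of tokens sitting at a grid vertex $v$ is
\[
n_v=\sum_{e^+=v}\bigl(f^s(e)-\underline f(e)\bigr)+\sum_{e^-=v}\bigl(\overline f(e)-f^s(e)\bigr),
\]
which does not depend on $s$. A pendant edge has at most one token, and that of the output has none.

By (A2) and (A4), each token $(e,h)$ has a threshold $\theta\in\R$ such that for all $s$
\begin{equation}\label{eq:threshold}
d\pi^s(e)\ge\theta\ \text{ if it sits at }e^+,\qquad d\pi^s(e)\le\theta\ \text{ if it sits at }e^- .
\end{equation}
By (A4), the thresholds on pendant edges can be chosen so that these inequalities are strict.

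\smallskip\noindent
\textbf{The set $A$.} Write $a_q=(x_q,y_q)$ for $q\in I$. These heights increase with $q$, so we can extend them to numbers $y_1<\dots<y_Q$ for all rows. For a parameter $\xi\ge0$, place the vertices at
\[
X(p,q)=(p-P-1,\,y_q),\qquad X(w_q)=(\xi x_q,\,y_q).
\]
For $\xi=0$ these are distinct points of the product set $\{-P,\dots,0\}\times\{y_1,\dots,y_Q\}$, and every edge joins two neighbors in this set. The midpoint of each edge is then strictly closer to its two endpoints than to any other vertex. Indeed, for a horizontal edge, any other vertex is either farther away horizontally, or equally far horizontally and at a different height. The vertical case is symmetric. We fix $\xi>0$ so small that this strict property still holds.

Let $A$ consist of $n_v$ copies of $X(v)$ for each grid vertex $v$, and one copy of $X(w_q)$ for each terminal $q$.

\smallskip\noindent
\textbf{Translations and dual variables.} Let $\hat t_s$ be obtained from $t_s$ by dividing the first coordinate by $\xi$. Then $\ip{\hat t_s}{X(w_q)}=\pi^s(w_q)$. Put $\gamma(w_q)=0$. For each grid vertex $v$ choose $\gamma(v)$ so large that $\ip{\hat t_s}{X(v)}-\pi^s(v)+\gamma(v)\ge0$ for all $s$. For a parameter $\kappa>0$ and every vertex $v$ define
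\[
T_s=\kappa\hat t_s,\qquad \beta^s(v)=\kappa\bigl(\ip{\hat t_s}{X(v)}-\pi^s(v)+\gamma(v)\bigr).
\]
Thus $\beta^s\ge0$ and $\beta^s(w_q)=0$. For $b\in\R^2$ we have
\begin{equation}\label{eq:reduced}
c^s(b,v):=\tfrac12\|b+T_s-X(v)\|^2+\beta^s(v)
=\tfrac12\|b-X(v)\|^2+\kappa\bigl(\gamma(v)-\pi^s(v)\bigr)+C,
\end{equation}
where $C=\ip{b}{T_s}+\frac12\|T_s\|^2$ does not depend on $v$.

\smallskip\noindent
\textbf{The set $B$.} For each token, with edge $e$ and threshold $\theta$, let $B$ contain the point
\[
b=\frac{X(e^-)+X(e^+)}{2}+\kappa\bigl(\gamma(e^+)-\gamma(e^-)-\theta\bigr)\,\frac{X(e^+)-X(e^-)}{\|X(e^+)-X(e^-)\|^2}.
\]
Then $\frac12\|b-X(e^-)\|^2-\frac12\|b-X(e^+)\|^2=\kappa(\gamma(e^+)-\gamma(e^-)-\theta)$, and \eqref{eq:reduced} gives
\begin{equation}\label{eq:difference}
c^s(b,e^-)-c^s(b,e^+)=\kappa\bigl(d\pi^s(e)-\theta\bigr).
\end{equation}
As $\kappa\to0$, the point $b$ tends to the midpoint of $e$ and the term with $\kappa$ in \eqref{eq:reduced} vanishes. We can therefore fix $\kappa$ so small that, for all tokens and all states, only the endpoints of $e$ can minimize $c^s(b,\cdot)$. By \eqref{eq:threshold} and \eqref{eq:difference}, the vertex at which the token sits in state $s$ is a minimizer. For a token on a pendant edge it is the only minimizer.

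\smallskip\noindent
\textbf{Separation.} In state $s$, match every token to a copy of the vertex at which it sits. This can be done injectively, and it uses all $n_v$ copies of every grid vertex $v$. The unused points of $A$ are among the $X(w_q)$, where $\beta^s$ vanishes. So Lemma~\ref{lem:slack} applies at the translation $T_s$. It shows that every optimal matching at $T_s$ sends the token of a pendant edge $(v_q,w_q)$ to $X(w_q)$ if $z_q^s=1$, and to a copy of $X(v_q)$ if $z_q^s=0$. By (A5), no matching is optimal at both $T_s$ and $T_{s'}$ for $s\ne s'$.

Finally, the grid has $2PQ-P-Q$ edges, each with at most $U$ tokens, and there are at most $Q$ pendant edges. Hence $|B|\le2PQU$ and $|B|\le|A|\le|B|+Q\le3PQU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claim is trivial if $\log\log r\le7$. Otherwise let $k$ be the largest integer with $9\cdot2^k\le\log r$. Then
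\[
k\ge3,\qquad 2^k>\frac{\log r}{18},\qquad k>\log\log r-5 .
\]
Apply Theorem~\ref{thm:relay} with $F=\{(0,1)\}$, and then Theorem~\ref{thm:realize}. We obtain families $A_0,B_0$ with $N_k$ separated translations, whose sizes satisfy
\[
m_0\le n_0\le3\cdot2^kD_k^2\le2^{\,2^{k+3}+k-2}\le2^{\,9\cdot2^k}\le r .
\]
Moreover,
\[
\log N_k\ge(2k-4)2^k\ge\frac{(\log\log r-7)\log r}{9}.
\]

It remains to adjust the sizes. We have $m_0\le m$ and $n_0-m_0\le n-m$, hence $0\le m-m_0\le n-n_0$. Add $n-n_0$ points to $A_0$ that are far from each other and from $A_0\cup B_0$. Add to $B_0$ one copy of each of $m-m_0$ of these new points. If the distances are large enough, then at each of the $N_k$ translations every optimal matching pairs the new points of $B$ with their copies in $A$, and restricts to an optimal matching of $B_0$ into $A_0$. The translations thus remain separated, and Lemma~\ref{lem:separated} completes the proof.
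\end{proof}

\section{On the Construction}\label{sec:discussion}

\textbf{The second dimension.} By the theorem of \citet{rote}, no such construction exists on the line. The second coordinate enters in \eqref{eq:newpos}. In the direction $u$, the new controls must lie beyond all old terminals, and the lower ones must even have negative values. Yet they must stay in a thin horizontal strip, so that a later and steeper direction finds all terminals in the order of their rows. In the plane both demands can be met, by moving the controls far to the left or right.

\medskip\noindent
\textbf{The size of the coordinates.} The construction uses many different scales, and this cannot be avoided.

\begin{prop}
If $A\subset\{0,1,\dots,\Delta\}^2$, then $\Reg(A,B)\le(m\Delta+1)^2$ for every $B$.
\end{prop}

\begin{proof}
The costs of two matchings with the same sum $\sum_b\mu(b)$ differ by a constant that does not depend on $t$. So one matching per value of this sum suffices, and the sum lies in $\{0,\dots,m\Delta\}^2$.
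\end{proof}

\noindent
\textbf{Remaining questions.} Theorem~\ref{thm:main} shows that no polynomial algorithm can list the regions of the diagram, or a family of matchings that serves all translations. It makes no claim about the hardness of finding one optimal translation, which might be possible without visiting every region. It also leaves open the exact order of growth of the maximum of $\Reg(A,B)$.

\end{document}
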